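\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^{n-1}}}
\newcommand{\B}{{\mathbb B^n}}
\newcommand{\D}{\mathcal D}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\nt}{\nabla_T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mob}{\textup{M\"ob}(\Sp)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[A short proof of the stability of the M\"obius group]
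{A short proof of the optimal stability\\ of the M\"obius group of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\geq 3$, we give a short and self-contained proof of a theorem of
Guerra, Lamy and Zemas: the conformal-isoperimetric deficit of a map
$u\colon\mathbb S^{n-1}\to\mathbb R^n$ of unit volume controls the $(n-1)$-th
power of the $L^{n-1}$-distance between its gradient and those of the M\"obius
transformations. Compactness of minimizing sequences is obtained by projecting
them radially from a well-chosen point. Near the identity, Young's inequality
reduces the estimate to the spectral gap of the Laplacian on the sphere.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns the rigidity of the M\"obius group $\Mob$, $n\geq3$, within
the space $W^{1,n-1}(\Sp;\R^n)$. By Liouville's theorem, a weakly conformal map
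of degree $\pm1$ from the sphere to itself is a M\"obius transformation. When
the image is free, conformality is far from sufficient, and one must also ask
that the image be round. Both requirements can be measured by comparing the
\textit{conformal energy} with the \textit{enclosed volume},
\[
\D(u):=\fint_\Sp\Big(\frac{|\nt u|^2}{n-1}\Big)^{\frac{n-1}2}\,,\qquad
\V(u):=\fint_\Sp\big\langle u,\partial_{\tau_1}u\wedge\dots\wedge
\partial_{\tau_{n-1}}u\big\rangle\,,
\]
where $\V$ is extended from smooth maps by continuity (see
Subsection~\ref{sec:degree}). As in Luckhaus--Zemas \cite{LZ}, the
\textit{deficit} of $u$ is
\[
\E(u):=\frac{\D(u)^{\frac n{n-1}}}{|\V(u)|}-1\,,
\]
with $\E(u):=+\infty$ if $\V(u)=0$. It is nonnegative, and it does not change
under similarities of the target or M\"obius transformations of the domain.

\subsection{Main results}
We give new proofs of two theorems of Guerra, Lamy and Zemas
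\cite[Theorems 1.2 and 1.3]{GLZ}. The first is a step towards the second, which
is the main result of that paper.

\begin{theorem}[Compactness]\label{thm:compact}
If $(u_j)\subset W^{1,n-1}(\Sp;\R^n)$ and $\E(u_j)\to0$, then along a
subsequence there are $\phi_j\in\Mob$ for which
\[
\frac{u_j\circ\phi_j-\fint_\Sp u_j\circ\phi_j}{|\V(u_j)|^{1/n}}\to\id
\quad\text{strongly in }W^{1,n-1}(\Sp;\R^n)\,.
\]
\end{theorem}

\begin{theorem}[Optimal stability]\label{thm:main}
For each $n\geq3$ there is $C_n>0$ such that every $u\in W^{1,n-1}(\Sp;\R^n)$
with $\V(u)\neq0$ satisfies
\begin{equation}\label{eq:main}
\inf_{\phi\in\Mob}\fint_\Sp\bigg|\frac{\nt u}{|\V(u)|^{1/n}}-\nt\phi\bigg|^{n-1}
\leq C_n\,\E(u)\,.
\end{equation}
\end{theorem}

As in \cite{GLZ}, the constant comes from a compactness argument and is not
explicit. The case $n=3$ of Theorem~\ref{thm:main} is due to Luckhaus and Zemas
\cite{LZ}, and that of Theorem~\ref{thm:compact} goes back to \cite{BC,CM}. For
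sphere-valued maps, \eqref{eq:main} was proved in \cite{BMS,Top,HZ} when $n=3$
and in \cite{GLZ0} for all $n$. The last paper also shows that the power of the
deficit cannot be increased.

We keep the Bianchi--Egnell scheme \cite{BE} followed in \cite{LZ,GLZ}, namely
compactness and then a local estimate, but we treat both halves differently.
Only textbook material is quoted: Sobolev spaces and spherical harmonics on
$\Sp$, the Brouwer degree, basic properties of $BV$ functions, and the
isoperimetric inequality with its equality case. In particular, we use neither
Liouville's theorem nor a quantitative isoperimetric inequality such as those
of \cite{FMP,HL}.

\subsection{Proof of Theorem \ref{thm:compact} and radial projections}
In \cite{GLZ}, a minimizing sequence is turned into a Palais--Smale sequence by
Ekeland's principle. It is then analyzed through a compactness theorem for the
$(n-1)$-Laplacian, the Brezis--Lieb lemma and a cut-and-paste construction. The
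limit is identified using regularity theory for $H$-systems and Liouville's
theorem.

We work in the target instead, and no differential equation appears. The set of
points around which $u_j$ winds is almost isoperimetric, so it converges to a
ball. This forces almost all the energy of $u_j$ to be spent near the boundary
of that ball. Since $|y|^{1-n}$ is locally integrable in $\R^n$, projecting
$u_j$ radially from a typical point near the center costs almost no energy. We
are left with sphere-valued maps, for which compactness is known to be easy.

Averaging over the center of a projection is a device of Federer--Fleming
\cite{FF} and Hardt--Kinderlehrer--Lin \cite{HKL}. It appears, for another
purpose, in \cite[Appendix A]{GLZ}. The argument for sphere-valued maps, which
combines a balancing in the manner of Hersch \cite{Her} with the Poincar\'e
inequality, is that of \cite[Appendix A]{LZ}; see also \cite{HZ,GLZ0}.

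\subsection{The local estimate and the proof of Theorem \ref{thm:main}}
The local analysis in \cite{GLZ} quotes two results from \cite{LZ}: the
coercivity of the second variation of $\E$, and a normalization lemma based on
the inverse function theorem. It passes to the nonlinear estimate through an
inequality of Figalli--Zhang \cite{FZ} and a second compactness argument.

None of these is needed here. Write $u=\id+\xi+\rho x$, with $\xi$ tangential.
Young's inequality, applied with the weight $1+(n-3)\rho$, bounds the energy
density from below by an expression which is \textit{quadratic} in $\nt u$.
When the volume is subtracted, the terms coupling $\xi$ and $\rho$ cancel, and
up to a negligible remainder we obtain
\[
\D(u)-1-\frac{n-1}n\big(\V(u)-1\big)\geq
\frac12\fint_\Sp\Big(|\nt\xi|^2-(n-1)|\xi|^2+|\nt\rho|^2-(n-1)\rho^2\Big)\,.
\]
On the right is the deficit in the Poincar\'e inequality for $\rho$ and for the
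Cartesian components of $\xi$. The part in $\rho$ is the form used by Fuglede
\cite{Fug} for nearly spherical sets, and the part in $\xi$ is the one used in
\cite{HZ,GLZ0} for sphere-valued maps; compare also the splitting of the second
variation into a conformal and an isoperimetric part in \cite{LZ}. The
orthogonality conditions which make these forms coercive come from maximizing
$\fint\langle u\circ\phi,x\rangle$ over $\phi\in\Mob$. The expansion of the
volume and the estimate of the remainder are essentially those of
\cite[Section 5.2]{GLZ}, and we include their proofs.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} recalls standard facts. Theorem~\ref{thm:compact} is
proved in Section~\ref{sec:compact}, and Theorem~\ref{thm:main} in
Section~\ref{sec:quant}.

\subsection{Notation}
From now on
\[
p:=n-1\geq2\,,\qquad e(u):=\big(|\nt u|^2/p\big)^{p/2}\,,\qquad
J(u):=\partial_{\tau_1}u\wedge\dots\wedge\partial_{\tau_p}u\in\R^n\,,
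\]
where $(\tau_1,\dots,\tau_p,x)$ is a positive orthonormal frame at $x\in\Sp$.
We regard $\nt u(x)$ as an $n\times n$ matrix which annihilates $x$, with the
Frobenius norm, and set $P_T:=\nt\id=I-x\otimes x$ and
$\dv_Tu:=\tr\nt u=P_T:\nt u$. The uniform probability measure on $\Sp$ is
$\sigma$. The symbol $\fint$ without a domain, and the norms $\|\cdot\|_q$,
refer to $\sigma$. We write $B_r\subset\R^n$ for the open ball of radius $r$
about $0$, $\B:=B_1$ and $\omega_n:=|\B|$. The constant $C$, and those implicit
in $\lesssim$, depend only on $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Calculus on the sphere}
For a vector field $w$ and a function $g$ on $\Sp$, the divergence theorem
gives
\begin{equation}\label{eq:div}
\fint\dv_Tw=p\fint\langle w,x\rangle\,,\qquad\fint\nt g=p\fint g\,x\,.
\end{equation}
For matrices $A$ and $B$, Clarkson's inequality and convexity give
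\[
\tfrac12|A+B|^p+\tfrac12|A|^p\geq|A+\tfrac12B|^p+|\tfrac12B|^p
\geq|A|^p+\tfrac p2|A|^{p-2}A:B+2^{-p}|B|^p\,.
\]
Taking $A=P_T$, $B=\nt w$ and integrating, we find
\begin{equation}\label{eq:convex}
\D(\id+w)\geq1+p\fint\langle w,x\rangle+2^{1-p}\,\D(w)\,.
\end{equation}

The three lowest eigenvalues of $-\Delta_\Sp$ are $0<p<2n$, and the first two
correspond to the constant and the linear functions. Let $L$ be the
$L^2$-projection onto linear functions, acting componentwise. Every scalar or
vector-valued $g\in W^{1,2}(\Sp)$ then satisfies
\begin{equation}\label{eq:gap}
\fint g=0\quad\implies\quad
\|g-Lg\|_{W^{1,2}}^2\lesssim Q(g)\,,\qquad\text{where }\
Q(g):=\fint\big(|\nt g|^2-p|g|^2\big)\,.
\end{equation}

\subsection{The winding number and the volume}\label{sec:degree}
We use the isoperimetric inequality in the form
\begin{equation}\label{eq:isop}
n\,\omega_n^{1/n}\Big(\int_{\R^n}|f|^{n/p}\Big)^{p/n}\leq|Df|(\R^n)
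\qquad\text{for all }f\in BV(\R^n)\,,
\end{equation}
together with the fact that a set $E$ with $|E|=\omega_n$ and
$\Per(E)\leq n\omega_n$ is, up to a null set, a unit ball. We refer to
\cite{AFP,Mag} for this and for the other standard facts on $BV$ used below.

Let $u\colon\Sp\to\R^n$ be smooth, and let $U$ be a smooth extension to
$\overline\B$. For $y$ outside the null set $u(\Sp)$, the \textit{winding
number} $f_u(y)\in\mathbb Z$ is the degree of the map
$(u-y)/|u-y|\colon\Sp\to\Sp$, or equivalently the Brouwer degree
$\deg(U,\B;y)$. The function $f_u$ is integrable and has compact support. The
area formula and Stokes' theorem give, for $X\in C^1(\R^n;\R^n)$,
\begin{equation}\label{eq:stokes}
\int_{\R^n}f_u\dv X=\int_\B(\dv X)(U)\det\nabla U
=n\omega_n\fint\langle X(u),J(u)\rangle\,.
\end{equation}
We record where in the target the energy is spent by means of the measure
\[
\mu_u(A):=\int_{u^{-1}(A)}e(u)\dd\sigma\,,\qquad A\subset\R^n\text{ Borel},
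\]
whose total mass is $\D(u)$. The next lemma follows M\"uller
\cite[Lemma 1.3]{Mul}, as does \cite[Section 3]{GLZ}.

\begin{lemma}\label{lem:degree}
If $u$ is smooth, then $f_u\in BV(\R^n)$, $|Df_u|\leq n\omega_n\,\mu_u$ as
measures, and
\begin{equation}\label{eq:chain}
\omega_n|\V(u)|\leq\int_{\R^n}|f_u|\leq\int_{\R^n}|f_u|^{n/p}
\leq\omega_n\D(u)^{n/p}\,.
\end{equation}
\end{lemma}

\begin{proof}
Hadamard's inequality and the inequality of means give $|J(u)|\leq e(u)$, so
the bound on $|Df_u|$ follows from \eqref{eq:stokes}. In \eqref{eq:chain}, the
first inequality follows from \eqref{eq:stokes} with $X(y)=y/n$, the second
holds because $f_u$ is integer-valued, and the third follows from
\eqref{eq:isop}.
\end{proof}

On smooth maps, $\V$ is a homogeneous polynomial of degree $n$, and
$|\V|\leq\D^{n/p}$ by \eqref{eq:chain}. By polarization, the associated
symmetric $n$-linear form is bounded in the $W^{1,p}$-norm. Hence $\V$ has a
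unique continuous extension to $W^{1,p}(\Sp;\R^n)$, and $\E\geq0$. The
functional used in \cite{GLZ} is continuous, so it coincides with this
extension.

By \eqref{eq:stokes} we also have $\V(u)=\fint_\B\det\nabla U$. Since
$\dv\cof\nabla U=0$ in $\B$ and $(\cof\nabla U)x=J(u)$ on $\Sp$, it follows
that, for smooth $u$ and $w$,
\begin{equation}\label{eq:firstvar}
\frac{\mathrm d}{\mathrm dt}\V(u+tw)=n\fint\langle w,J(u+tw)\rangle\,.
\end{equation}

\subsection{M\"obius transformations}
The group $\Mob$ consists of the conformal diffeomorphisms $\psi_a\circ O$,
where $O\in\mathrm O(n)$, $a\in\B$ and
\[
\psi_a(x):=a+(1-|a|^2)\frac{x+a}{|x+a|^2}\,.
\]
By a change of variables, precomposition with $\phi\in\Mob$ preserves $|\V|$,
and
\begin{equation}\label{eq:inv}
\int_{\phi^{-1}(Z)}e(u\circ\phi)\dd\sigma=\int_Ze(u)\dd\sigma
\qquad\text{for every Borel set }Z\subset\Sp\,.
\end{equation}
For $|a|=1$ we let $\psi_a$ be the constant map $a$. If $a_k\to a$ in
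$\overline\B$, then $\psi_{a_k}(x)\to\psi_a(x)$ for all $x\neq-a$. Thus, for
continuous $u$, dominated convergence shows that
\begin{equation}\label{eq:cont}
a\mapsto u\circ\psi_a\quad\text{is continuous from }\overline\B
\text{ to }L^1(\Sp;\R^n)\,.
\end{equation}

\begin{lemma}[Balancing]\label{lem:balance}
If $v\colon\Sp\to\Sp$ is continuous and has nonzero degree, then
$\fint v\circ\psi_a=0$ for some $a\in\B$.
\end{lemma}

\begin{proof}
The map $F(a):=\fint v\circ\psi_a$ is continuous on $\overline\B$ and equals
$v$ on $\Sp$. If it had no zero, $F/|F|$ would be a sphere-valued extension of
$v$, and the degree of $v$ would vanish.
\end{proof}

\section{Compactness of minimizing sequences}\label{sec:compact}

\subsection{Almost isoperimetric sets}
The following fact is classical. For completeness we recall its proof by
concentration-compactness \cite{Lio}.

\begin{lemma}\label{lem:sets}
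Let $E_j\subset\R^n$ satisfy $|E_j|\to\omega_n$ and
$\limsup_j\Per(E_j)\leq n\omega_n$. After translating the sets and passing to a
subsequence, $\one_{E_j}\to\one_\B$ in $L^1(\R^n)$.
\end{lemma}

\begin{proof}
Tile $\R^n$, up to a null set, by open cubes $K$ of volume $4\omega_n$. For
large $j$ we have $|E_j\cap K|\leq|K|/2$, so the relative isoperimetric
inequality gives $|E_j\cap K|^{p/n}\lesssim\Per(E_j;K)$. Summing over the
cubes,
\[
|E_j|\lesssim\Per(E_j)\,\sup_K|E_j\cap K|^{1/n}\,.
\]
After translations, a fixed cube therefore contains a definite part of each
$E_j$. By compactness in $BV$, a subsequence converges in $L^1_{\rm loc}$ to a
set $E$ with $|E|=m\,\omega_n$, where $0<m\leq1$.

Let $\chi$ be $\frac1r$-Lipschitz with $\one_{B_r}\leq\chi\leq\one_{B_{2r}}$.
Applying \eqref{eq:isop} to $\chi\one_{E_j}$ and to $(1-\chi)\one_{E_j}$, and
adding, we get
\[
n\,\omega_n^{1/n}\big(|E_j\cap B_r|^{p/n}+|E_j\setminus B_{2r}|^{p/n}\big)
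\leq\Per(E_j)+\tfrac2r|E_j|\,.
\]
Letting $j\to\infty$ and then $r\to\infty$ yields $m^{p/n}+(1-m)^{p/n}\leq1$,
whence $m=1$. So the convergence holds in $L^1(\R^n)$. By lower semicontinuity
$\Per(E)\leq n\omega_n$, and $E$ is a unit ball.
\end{proof}

\subsection{The proof of Theorem \ref{thm:compact}}

\begin{proof}
By scaling we may assume that $|\V(u_j)|=1$, so that $\D(u_j)\to1$. By
\eqref{eq:inv} and the Poincar\'e inequality, the conclusion is not affected if
$u_j$ is changed by $o(1)$ in $W^{1,p}$. We may therefore also assume that
$u_j$ is smooth. We write $f_j:=f_{u_j}$ and $\mu_j:=\mu_{u_j}$, and we pass to
subsequences without relabeling.

\medskip
\textit{Step 1: The energy is spent near a round sphere.}
Let $E_j:=\{y\notin u_j(\Sp):f_j(y)\neq0\}$. By \eqref{eq:chain}, both
$\int|f_j|$ and $\int|f_j|^{n/p}$ tend to $\omega_n$. Since
$0\leq k-1\leq p\,(k^{n/p}-k)$ for $k\geq1$, it follows that
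$|E_j|\to\omega_n$. Moreover, $\one_{E_j}=\min\{|f_j|,1\}$ is a $1$-Lipschitz
function of $f_j$, so
\[
|D\one_{E_j}|\leq|Df_j|\leq n\omega_n\,\mu_j\,,\qquad\text{while}\qquad
\mu_j(\R^n)\to1\,.
\]
By Lemma~\ref{lem:sets}, after adding a constant to each $u_j$ we have
$\one_{E_j}\to\one_\B$ in $L^1(\R^n)$. On the open shell
$A_\e:=\{1-\e<|y|<1+\e\}$, lower semicontinuity of the perimeter gives
$\liminf_j\mu_j(A_\e)\geq1$. Hence $\mu_j(\R^n\setminus A_\e)\to0$ for each
$\e>0$. We can thus choose positive numbers $\e_j\to0$ so slowly that, for
large $j$,
\begin{equation}\label{eq:slow}
|\B\setminus E_j|+\mu_j(\R^n\setminus A_{\e_j})\leq\e_j^{n+1}\,.
\end{equation}

\medskip
\textit{Step 2: Projection onto the sphere.}
Let $Z_j:=\{x\in\Sp:u_j(x)\notin A_{\e_j}\}$. By \eqref{eq:slow},
$|E_j\cap B_{\e_j}|\gtrsim\e_j^n$ for large $j$. For every $z\in\R^n$ we have
\[
\int_{B_\e}|z-y|^{-p}\dd y\leq\int_{B_\e}|y|^{-p}\dd y=n\omega_n\,\e\,,
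\]
so Fubini's theorem and \eqref{eq:slow} give
\[
\fint_{E_j\cap B_{\e_j}}\int_{Z_j}\frac{e(u_j)}{|u_j-y|^p}\dd\sigma\dd y
\lesssim\e_j^{1-n}\mu_j(\R^n\setminus A_{\e_j})\leq\e_j^2\,.
\]
Pick $y_j\in E_j\cap B_{\e_j}$ at which the inner integral is at most its
average, and set
\[
v_j:=\frac{u_j-y_j}{|u_j-y_j|}\colon\Sp\to\Sp\,.
\]
Since $y_j\in E_j$, this map is smooth and has nonzero degree. We have
$e(v_j)\leq|u_j-y_j|^{-p}e(u_j)$ everywhere, and
$\big||u_j-y_j|-1\big|\leq2\e_j$ outside $Z_j$. Therefore
\begin{equation}\label{eq:vj}
\int_{Z_j}e(v_j)\dd\sigma\to0\,,\qquad\limsup_{j\to\infty}\D(v_j)\leq1\,,\qquad
|u_j-v_j|\leq3\e_j\ \text{ outside }Z_j\,.
\end{equation}

\medskip
\textit{Step 3: Convergence of the projections.}
By \eqref{eq:inv}, the properties \eqref{eq:vj} are preserved when
$(u_j,v_j,Z_j)$ is replaced by
$(u_j\circ\phi_j,v_j\circ\phi_j,\phi_j^{-1}(Z_j))$ with $\phi_j\in\Mob$. Using
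Lemma~\ref{lem:balance}, we arrange in this way that $\fint v_j=0$. As
$|v_j|=1$, \eqref{eq:gap} and Jensen's inequality give
\[
\|v_j-Lv_j\|_{W^{1,2}}^2\lesssim\fint|\nt v_j|^2-p
\leq p\big(\D(v_j)^{2/p}-1\big)\leq o(1)\,.
\]
The maps $Lv_j$ are bounded in a finite-dimensional space, so a subsequence of
$(v_j)$ converges in $W^{1,2}$ to a linear map $O$. This map sends $\Sp$ to
itself, hence $O\in\mathrm O(n)$. After a further precomposition with $O^{-1}$,
we have $v_j\to\id$ in $W^{1,2}$.

\medskip
\textit{Step 4: Conclusion.}
By \eqref{eq:vj} and Step 3,
\[
\sqrt{p\,\sigma(Z_j)}=\|\one_{Z_j}P_T\|_2
\leq\|\one_{Z_j}\nt v_j\|_p+\|\nt v_j-P_T\|_2\to0\,,
\]
and so $w_j:=u_j-\id$ tends to $0$ in measure. The maps $w_j-\fint w_j$ are
bounded in $W^{1,p}$, so a subsequence converges in $L^1$ to some $w$ of mean
zero. The constants $\fint w_j$ then converge in measure to $-w$. Thus $w$ is
constant, and so $w=0$. It follows that $\fint\langle w_j,x\rangle\to0$, and
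\eqref{eq:convex} gives
\[
2^{1-p}\,\D(w_j)\leq\D(u_j)-1+o(1)\to0\,.
\]
By the Poincar\'e inequality, $u_j-\fint u_j\to\id$ in $W^{1,p}$.
\end{proof}

\section{Quantitative stability}\label{sec:quant}

Throughout this section, a smooth map $w\colon\Sp\to\R^n$ is split into its
tangential and normal parts:
\[
w=\xi+\rho x\,,\qquad\rho:=\langle w,x\rangle\,.
\]
We treat $\xi$ as an $\R^n$-valued map, so that $\nt\xi$ is its componentwise
gradient. We have $\nt w=\nt\xi+x\otimes\nt\rho+\rho P_T$, and differentiating
$\langle\xi,x\rangle=0$ gives $(\nt\xi)^tx=-\xi$. Consequently
\begin{gather}
\dv_Tw=\dv_T\xi+p\rho\,,\qquad(\nt w)^tx=\nt\rho-\xi\,,\label{eq:split1}\\
|\nt w|^2=|\nt\xi|^2+|\nt\rho|^2+p\rho^2+2\rho\dv_T\xi
-2\langle\xi,\nt\rho\rangle\,.\label{eq:split2}
\end{gather}
Moreover, \eqref{eq:div} applied to $\rho\,\xi$ gives
\begin{equation}\label{eq:ibp}
-\fint\langle\xi,\nt\rho\rangle=\fint\rho\dv_T\xi\,.
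\end{equation}

\subsection{Choice of the M\"obius transformation}
We set
\[
\lambda(u):=\sup_{\phi\in\Mob}\fint\langle u\circ\phi,x\rangle\,.
\]

\begin{lemma}\label{lem:gauge}
Let $u$ be smooth with $\lambda(u)>0$. Then there is $\phi\in\Mob$ such that
$u\circ\phi-\fint u\circ\phi=\lambda(u)(\id+w)$, where $w=\xi+\rho x$ satisfies
\begin{equation}\label{eq:gauge}
\fint\rho=0\,,\qquad\fint\rho\,x=\fint\xi=0\,,\qquad
\fint\xi\otimes x\ \text{ is symmetric}\,.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cont}, the function
\[
(a,O)\mapsto\fint\langle u\circ\psi_a\circ O,x\rangle
=\fint\langle u\circ\psi_a,O^tx\rangle
\]
is continuous on $\overline\B\times\mathrm O(n)$. It vanishes when $|a|=1$, so
the supremum $\lambda(u)>0$ is attained at some $\phi\in\Mob$. The
corresponding $w$ satisfies $\fint w=0$ and $\fint\rho=0$.

Let $(\gamma_t)$ be a smooth curve in $\Mob$ with $\gamma_0=\id$ and initial
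velocity field $Y$. The function
$t\mapsto\fint\langle(\id+w)\circ\gamma_t,x\rangle$ is maximal at $t=0$.
Differentiating and using \eqref{eq:split1}, we get
\[
\fint\langle\nt\rho-\xi,Y\rangle=0\,.
\]
Take first $\gamma_t=e^{tS}$ with $S$ antisymmetric. Then $Y=Sx$ is tangential
and divergence-free, so $\fint\langle\xi,Sx\rangle=0$. This says that
$\fint\xi\otimes x$ is symmetric. Take next $\gamma_t=\psi_{tb}$ with
$b\in\R^n$, for which $Y=2P_Tb$. This gives
$\fint\xi=\fint\nt\rho=p\fint\rho\,x$, by \eqref{eq:div}. Since also
$\fint\xi+\fint\rho\,x=\fint w=0$, both averages vanish.
\end{proof}

\subsection{The local estimate}
The size of a perturbation will be measured by
\[
N(w):=\fint\big(|\nt w|^2+|\nt w|^p\big)\,.
\]

\begin{proposition}[Local stability]\label{prop:local}
There is $\theta_n\in(0,1)$ such that, if $w$ is smooth, satisfies
\eqref{eq:gauge} and has $N(w)\leq\theta_n$, then
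\[
|\V(\id+w)-1|\lesssim N(w)\lesssim\E(\id+w)\,.
\]
\end{proposition}

The proof compares two expansions, both valid for every smooth $w$. Their
errors are controlled by
\[
R(w):=\D(w)^{n/p}+\sum_{k=2}^{p-1}\fint|w|\,\big(|w|+|\nt w|\big)^k\,,
\]
where the sum is empty if $p=2$.

\begin{lemma}[The volume]\label{lem:volume}
We have
\[
\bigg|\frac pn\big(\V(\id+w)-1\big)
-\fint\Big(p\rho+p\rho\dv_T\xi+\frac p2|\xi|^2+\frac{p^2}2\rho^2\Big)\bigg|
\lesssim R(w)\,.
\]
\end{lemma}

\begin{proof}
Write $J(\id+tw)=\cof(I+t\nt w)\,x=\sum_{k=0}^pt^kJ_k$. Here $J_0=x$,
$J_p=J(w)$ and $|J_k|\lesssim|\nt w|^k$. Integrating \eqref{eq:firstvar} over
$t\in[0,1]$,
\[
\V(\id+w)-1=n\fint\rho+\frac n2\fint\langle w,J_1\rangle
+\sum_{k=2}^{p-1}\frac n{k+1}\fint\langle w,J_k\rangle+\V(w)\,.
\]
The sum is bounded in absolute value by $CR(w)$, and so is $\V(w)$, by
\eqref{eq:chain}. From $\cof(I+tM)=I+t\big((\tr M)I-M^t\big)+O(t^2)$ we get
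$J_1=(\dv_Tw)\,x-(\nt w)^tx$. Hence, by \eqref{eq:split1} and \eqref{eq:ibp},
\[
\fint\langle w,J_1\rangle
=\fint\big(\rho\dv_Tw-\langle\xi,\nt\rho-\xi\rangle\big)
=\fint\big(2\rho\dv_T\xi+|\xi|^2+p\rho^2\big)\,.\qedhere
\]
\end{proof}

\begin{lemma}[The energy]\label{lem:energy}
We have
\[
\D(\id+w)-1\geq\fint\Big(p\rho+p\rho\dv_T\xi+\frac12|\nt\xi|^2
+\frac12|\nt\rho|^2+\frac{p(p-1)}2\rho^2\Big)-CR(w)\,.
\]
\end{lemma}

\begin{proof}
Let $u:=\id+w$, so that $|\nt u|^2=p+2\dv_Tw+|\nt w|^2$. We claim that,
pointwise,
\begin{equation}\label{eq:pointwise}
e(u)\geq1+\dv_Tw+\frac12|\nt w|^2
+(p-2)\Big(\rho\dv_Tw-\frac p2\rho^2+\frac12\rho|\nt w|^2-C|\rho|^3\Big)\,.
\end{equation}
If $p=2$, this is an identity. If $p\geq3$, the exponent conjugate to $p/2$ is
$q:=p/(p-2)\in(1,3]$, and Young's inequality gives
\[
e(u)\geq\frac m2|\nt u|^2-\frac{p-2}2|m|^q\qquad\text{for every }m\in\R\,.
\]
We choose $m:=1+(p-2)\rho$. For all $s\in\R$,
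\[
|1+s|^q\leq1+qs+\frac{q(q-1)}2s^2+C|s|^3\,.
\]
Indeed, this is Taylor's formula when $|s|\leq\frac12$, and otherwise every
term is $O(|s|^3)$ because $q\leq3$. Thus
$|m|^q\leq1+p\rho+p\rho^2+C|\rho|^3$, and
\[
e(u)\geq\frac{1+(p-2)\rho}2\big(p+2\dv_Tw+|\nt w|^2\big)
-\frac{p-2}2\big(1+p\rho+p\rho^2+C|\rho|^3\big)\,,
\]
which is \eqref{eq:pointwise}.

We now integrate \eqref{eq:pointwise}. The two cubic terms occur only if
$p\geq3$, and then they are controlled by the term $k=2$ of $R(w)$. For the
others, \eqref{eq:div} and \eqref{eq:split1}--\eqref{eq:ibp} give
\begin{gather*}
\fint\dv_Tw=p\fint\rho\,,\qquad
\rho\dv_Tw-\frac p2\rho^2=\rho\dv_T\xi+\frac p2\rho^2\,,\\
\fint|\nt w|^2=\fint\big(|\nt\xi|^2+|\nt\rho|^2+p\rho^2+4\rho\dv_T\xi\big)\,,
\end{gather*}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $u:=\id+w$, $N:=N(w)$ and $\alpha:=\frac1{2p}$. Note that $\fint w=0$ by
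\eqref{eq:gauge}.

\medskip
\textit{Step 1: The remainder.}
Let $W:=|w|+|\nt w|$. The Poincar\'e and Sobolev inequalities on the
$p$-dimensional sphere give $\fint(W^2+W^p)\lesssim N$ and
$\|w\|_{2p}\lesssim\|\nt w\|_p\leq N^{2\alpha}$. If $2\leq k\leq p-1$, then
$2\leq k/(1-\alpha)\leq p$, and so by H\"older's inequality
\[
\fint|w|\,W^k\leq\|w\|_{2p}\Big(\fint(W^2+W^p)\Big)^{1-\alpha}
\lesssim N^{1+\alpha}\,.
\]
Also $\D(w)^{n/p}\leq N^{1+2\alpha}$, so $R(w)\lesssim N^{1+\alpha}$. As
$\fint\rho=0$, Lemma~\ref{lem:volume} and the Poincar\'e inequality now yield
\begin{equation}\label{eq:volbound}
|\V(u)-1|\lesssim\|\nt w\|_2^2+N^{1+\alpha}\lesssim N\,.
\end{equation}
This is the first assertion. For small $\theta_n$ it implies
$\frac12\leq\V(u)\leq2$. Since $t-1\leq\frac pn(t^{n/p}-1)$ for $t\geq0$, we
deduce that
\begin{equation}\label{eq:linear}
\D(u)-1-\frac pn\big(\V(u)-1\big)\leq\frac pn\big(\D(u)^{n/p}-\V(u)\big)
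\leq2\,\E(u)\,.
\end{equation}

\medskip
\textit{Step 2: The estimate in $L^2$.}
Inserting Lemmas~\ref{lem:volume} and~\ref{lem:energy} into \eqref{eq:linear},
we obtain
\[
\tfrac12Q(\xi)+\tfrac12Q(\rho)\leq2\,\E(u)+CN^{1+\alpha}\,.
\]
By \eqref{eq:gauge}, $\rho$ has mean zero and $L\rho=0$, so
$\|\rho\|_{W^{1,2}}^2\lesssim Q(\rho)$ by \eqref{eq:gap}. Likewise, $\xi$ has
mean zero and $L\xi=Mx$, where $M=n\fint\xi\otimes x$ is symmetric. On
symmetric matrices, $M\mapsto\|\langle Mx,x\rangle\|_2$ is a norm. As
$\langle\xi,x\rangle=0$, this gives
\[
|M|\lesssim\|\langle Mx-\xi,x\rangle\|_2\leq\|\xi-L\xi\|_2\,,
\]
and \eqref{eq:gap} shows that $\|\xi\|_{W^{1,2}}^2\lesssim Q(\xi)$. Therefore
\begin{equation}\label{eq:L2}
\|\nt w\|_2^2\lesssim\E(u)+N^{1+\alpha}\,.
\end{equation}

\medskip
\textit{Step 3: The estimate in $L^p$.}
Using \eqref{eq:convex} with $\fint\rho=0$, and then \eqref{eq:linear},
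\eqref{eq:volbound} and \eqref{eq:L2},
\[
\|\nt w\|_p^p\lesssim\D(u)-1\leq2\,\E(u)+|\V(u)-1|
\lesssim\E(u)+N^{1+\alpha}\,.
\]
Adding \eqref{eq:L2} gives $N\lesssim\E(u)+\theta_n^\alpha N$, and the last
term can be absorbed if $\theta_n$ is small.
\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

\begin{proof}
Both sides of \eqref{eq:main} are invariant under dilations of $u$, and they
are continuous on the open set $\{\V\neq0\}\subset W^{1,p}(\Sp;\R^n)$. It is
therefore enough to show that
\[
\delta(u):=\inf_{\phi\in\Mob}\|\nt u-\nt\phi\|_p^p\lesssim\E(u)
\]
for smooth $u$ with $|\V(u)|=1$. By \eqref{eq:inv}, $\delta$ is invariant under
precomposition with M\"obius transformations.

Suppose that there are smooth maps $u_j$ with $|\V(u_j)|=1$ and
$\delta(u_j)>j\,\E(u_j)$. Since $\delta(u_j)\lesssim1+\D(u_j)\leq2+\E(u_j)$, we
have $\E(u_j)\to0$, that is, $\D(u_j)\to1$. By Theorem~\ref{thm:compact}, along
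a subsequence the numbers $\lambda_j:=\lambda(u_j)$ satisfy
$\liminf_j\lambda_j\geq1$. By Lemma~\ref{lem:gauge}, after a M\"obius
transformation and a translation,
\[
u_j=\lambda_j(\id+w_j)\,,\qquad\text{where $w_j$ satisfies \eqref{eq:gauge}}\,.
\]
Now \eqref{eq:convex} gives
$2^{1-p}\D(w_j)\leq\lambda_j^{-p}\D(u_j)-1\leq o(1)$, so $N(w_j)\to0$. For
large $j$, Proposition~\ref{prop:local} applies. As
$|\V(\id+w_j)|=\lambda_j^{-n}$, it yields
\[
|\lambda_j-1|\lesssim N(w_j)\lesssim\E(u_j)\,.
\]
We conclude that
\[
\delta(u_j)\leq\big\|(\lambda_j-1)P_T+\lambda_j\nt w_j\big\|_p^p
\lesssim N(w_j)\lesssim\E(u_j)\,,
\]
which contradicts the choice of $u_j$ when $j$ is large.
\end{proof}

\begin{remark}[Equality cases]
The maps with zero deficit, which are classified beforehand in
\cite[Proposition 1.1]{GLZ}, can now be read off from \eqref{eq:main}. If
$\E(u)=0$ and $|\V(u)|=1$, then $\nt(\psi_{a_k}\circ O_k)\to\nt u$ in $L^p$ for
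some $a_k\to a\in\overline\B$ and $O_k\to O$. By \eqref{eq:cont}, $u$ equals
$\psi_a\circ O$ up to an additive constant, and $|a|<1$ because $u$ is not
constant.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \textit{Functions of
bounded variation and free discontinuity problems}, Oxford University Press,
2000.

\bibitem{BMS} A. Bernand-Mantel, C. B. Muratov and T. M. Simon, A quantitative
description of skyrmions in ultrathin ferromagnetic films and rigidity of
degree $\pm1$ harmonic maps from $\R^2$ to $\mathbb S^2$, \textit{Arch. Ration.
Mech. Anal.} 239 (2021), 219--299.

\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality,
\textit{J. Funct. Anal.} 100 (1991), 18--24.

\bibitem{BC} H. Brezis and J.-M. Coron, Convergence of solutions of $H$-systems
or how to blow bubbles, \textit{Arch. Ration. Mech. Anal.} 89 (1985), 21--56.

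\bibitem{CM} P. Caldiroli and R. Musina, The Dirichlet problem for $H$-systems
with small boundary data: blowup phenomena and nonexistence results,
\textit{Arch. Ration. Mech. Anal.} 181 (2006), 1--42.

\bibitem{FF} H. Federer and W. H. Fleming, Normal and integral currents,
\textit{Ann. of Math.} 72 (1960), 458--520.

\bibitem{FZ} A. Figalli and Y. R.-Y. Zhang, Sharp gradient stability for the
Sobolev inequality, \textit{Duke Math. J.} 171 (2022), 2407--2459.

\bibitem{Fug} B. Fuglede, Stability in the isoperimetric problem for convex or
nearly spherical domains in $\R^n$, \textit{Trans. Amer. Math. Soc.} 314
(1989), 619--638.

\bibitem{FMP} N. Fusco, F. Maggi and A. Pratelli, The sharp quantitative
isoperimetric inequality, \textit{Ann. of Math.} 168 (2008), 941--980.

\bibitem{GLZ0} A. Guerra, X. Lamy and K. Zemas, Sharp quantitative stability of
the M\"obius group among sphere-valued maps in arbitrary dimension,
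\textit{Trans. Amer. Math. Soc.} 378 (2025), 1235--1259.

\bibitem{GLZ} A. Guerra, X. Lamy and K. Zemas, Optimal quantitative stability
of the M\"obius group of the sphere in all dimensions, arXiv:2401.06593.

\bibitem{HKL} R. Hardt, D. Kinderlehrer and F.-H. Lin, Stable defects of
minimizers of constrained variational principles, \textit{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 5 (1988), 297--322.

\bibitem{HL} S. Hensel and T. Laux, The quantitative isoperimetric inequality:
a calibration argument, arXiv:2606.17172.

\bibitem{Her} J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de
membranes sph\'eriques homog\`enes, \textit{C. R. Acad. Sci. Paris S\'er. A}
270 (1970), 1645--1648.

\bibitem{HZ} J. Hirsch and K. Zemas, A note on a rigidity estimate for degree
$\pm1$ conformal maps on $\mathbb S^2$, \textit{Bull. Lond. Math. Soc.} 54
(2022), 256--263.

\bibitem{Lio} P.-L. Lions, The concentration-compactness principle in the
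calculus of variations. The locally compact case, part 1, \textit{Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire} 1 (1984), 109--145.

\bibitem{LZ} S. Luckhaus and K. Zemas, Rigidity estimates for isometric and
conformal maps from $\mathbb S^{n-1}$ to $\R^n$, \textit{Invent. Math.} 230
(2022), 375--461.

\bibitem{Mag} F. Maggi, \textit{Sets of finite perimeter and geometric
variational problems}, Cambridge University Press, 2012.

\bibitem{Mul} S. M\"uller, Higher integrability of determinants and weak
convergence in $L^1$, \textit{J. Reine Angew. Math.} 412 (1990), 20--34.

\bibitem{Top} P. M. Topping, A rigidity estimate for maps from $S^2$ to $S^2$
via the harmonic map flow, \textit{Bull. Lond. Math. Soc.} 55 (2023), 338--343.

\end{thebibliography}

\end{document}
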